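\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\bigoh}[1]{\mathcal{O}(#1)}
\newcommand{\poly}{n^{\mathcal{O}(1)}}
\newcommand{\arkw}{$\mathbb{Q}$-rank-width}
\newcommand{\ark}{$\mathbb{Q}$-cut-rank}
\newcommand{\boolw}{\operatorname{boolw}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cclass}[1]{\textnormal{\textsf{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Approximating boolean-width]{Approximation Algorithms and a Matching Lower Bound for Boolean-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Problems such as \textsc{Dominating Set} can be solved in $2^{\bigoh{k}}\poly$ time on a graph that comes with a decomposition of boolean-width $k$. Since the parameter was introduced, it has been open whether such a decomposition can be found in \cclass{FPT} time. The known \cclass{FPT} algorithms only guarantee a width exponential in $k$. We answer the question. For every fixed integer $k\ge 43$, it is \cclass{NP}-hard to distinguish graphs of boolean-width at most $k$ from graphs of boolean-width at least $2k-42$. On the other hand, for a graph of boolean-width at most $k$ we find a decomposition of width at most $3k$ in \cclass{FPT} time, and one of width at most $2k$ in polynomial time for every fixed $k$. The latter bound is optimal up to an additive constant unless $\cclass{P}=\cclass{NP}$. Our algorithms replace one side of a cut by a few representatives. The \cclass{FPT} algorithm searches for its cuts on a decomposition of small rank over the rational field, following Oum, S\ae{}ther and Vatshelle.
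\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many \cclass{NP}-hard graph problems become tractable once the input is decomposed along simple cuts. Each way of measuring a cut gives a width parameter, and each width parameter raises the problem of finding a good decomposition. Ideally, a decomposition of width $k$ is found in \cclass{FPT} time, that is, in time $f(k)\poly$ on graphs with $n$ vertices. This is possible for treewidth~\cite{Bod96} and for rank-width~\cite{HO08}. A weaker goal is an \cclass{XP} algorithm, with runtime $n^{f(k)}$.

\emph{Boolean-width}, introduced by Bui-Xuan, Telle and Vatshelle~\cite{BTV11}, measures a cut $(A,\compl A)$ by the logarithm of the number of different neighbourhoods that subsets of $A$ have in $\compl A$. This number is what dynamic programming for \textsc{Independent Set} and \textsc{Dominating Set} has to enumerate, and both problems take $2^{\bigoh{k}}\poly$ time when a decomposition of boolean-width $k$ is supplied~\cite{BTV11}. Boolean-width is at most linear in treewidth and in clique-width, and it can be exponentially smaller than rank-width~\cite{BTV11,Vat12}. On interval graphs and permutation graphs it is $\bigoh{\log n}$~\cite{BV13}.

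Much less is known about finding the decomposition. The question whether boolean-width can be computed, or well approximated, in \cclass{FPT} time goes back to~\cite{BTV11}; see also~\cite{Vat12}. S\ae{}ther and Vatshelle~\cite{SV16} proved that computing it is \cclass{NP}-hard, and Yamazaki~\cite{Yam18} ruled out constant-factor approximation in polynomial time under the Small Set Expansion Hypothesis. In both results the width grows with the input, so neither excludes an exact \cclass{FPT} algorithm. On the positive side, an optimal rank decomposition of a graph of boolean-width $k$ has boolean-width $\bigoh{4^k}$~\cite{BTV11}. The results of Oum, S\ae{}ther and Vatshelle~\cite{OSV14} recalled in Section~\ref{sec:framework} lower this to $\bigoh{k2^k}$. To our knowledge, no subexponential guarantee was known, even in \cclass{XP} time.

The work~\cite{OSV14} is our starting point. Its authors solve partitioning problems on graphs of small clique-width without ever finding an expression for the graph. They use a decomposition of small \emph{\arkw}, which can be computed, and show that across its cuts every vertex set behaves like one of few small representatives. We use this method to search for a decomposition. We show that one step of a good boolean decomposition is a vertex partitioning problem with a bounded number of parts, and that steps found in this way can always be continued.

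We prove three results, summarized in Table~\ref{tab:results}.
\begin{itemize}
\item Given a graph of boolean-width at most $k$, a decomposition of width at most $3k$ can be found in time $2^{2^{\bigoh{k}}}\poly$ (Theorem~\ref{thm:three}).
\item A decomposition of width at most $2k$ can be found in time $n^{2^{\bigoh{k}}}$ (Theorem~\ref{thm:two}).
\item For every fixed integer $k\ge43$, it is \cclass{NP}-hard to distinguish boolean-width at most $k$ from boolean-width at least $2k-42$ (Theorem~\ref{thm:hard}).
\end{itemize}
Hence, unless $\cclass{P}=\cclass{NP}$, computing boolean-width is not in \cclass{FPT} or even in \cclass{XP}, and the best approximation ratio achievable in \cclass{XP} time is exactly $2$.

\begin{table}
\centering
\begin{tabular}{c|c|l}
\hline
Width obtained & Complexity & Reference\\
\hline
$\bigoh{4^k}$ & \cclass{FPT} & \cite{BTV11}\\
$\bigoh{k2^k}$ & \cclass{FPT} & follows from \cite{OSV14}\\
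$3k$ & \cclass{FPT} & Theorem~\ref{thm:three}\\
$2k$ & \cclass{XP} & Theorem~\ref{thm:two}\\
less than $2k-42$ & \cclass{NP}-hard for each integer $k\ge43$ & Theorem~\ref{thm:hard}\\
\hline
\end{tabular}
\caption{Decomposing a graph of boolean-width at most $k$.}
\label{tab:results}
\end{table}

Some further ingredients come from earlier work. Building a decomposition greedily from the top is the scheme of Oum and Seymour~\cite{OS06}, whose analysis needs a submodular cut function. Cutting a decomposition into pieces with two boundaries, at the price of doubling the width, is used for rank-width by Courcelle and Kant\'e~\cite{CK07} and by Korhonen and Soko\l{}owski~\cite{KS24}. Cuts of low rank are described as closed sets of a digraph by Boja\'nczyk et al.~\cite{BPPSS25}. Finally, our reduction adds complete bipartite graphs so that the costs of two gadgets do not add up. Bergougnoux, Bonnet and Duron~\cite{BBD25} used this device for mim-width.

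Section~\ref{sec:framework} gives the definitions and the results we quote. Section~\ref{sec:slices} describes the pieces of an optimal decomposition on which both algorithms rely. The algorithms are in Sections~\ref{sec:three} and~\ref{sec:two}, and the lower bound is in Section~\ref{sec:hard}. Section~\ref{sec:conclusion} lists what remains open.

\section{Framework}\label{sec:framework}

Graphs are finite and simple. We let $G$ be a graph with vertex set $V$ of size $n\ge2$. For $A\subseteq V$ we put $\compl A=V\setminus A$, and $N(A)$ is the set of vertices with a neighbour in $A$.

\subsection{Branch Decompositions}

A \emph{branch decomposition} of $G$ is a tree whose leaves are the vertices of $G$ and whose other nodes have degree three. Deleting an edge of the tree divides the leaves into a \emph{cut} $(A,\compl A)$. Let
\[
U(A)=\{N(S)\setminus A: S\subseteq A\},\qquad \beta(A)=\log_2\abs{U(A)}.
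\]
We write $\beta_H$ for this function in another graph $H$. It is symmetric: $\beta(A)=\beta(\compl A)$~\cite{BTV11}. The \emph{width} of a branch decomposition is the largest value of $\beta$ on its cuts, and the \emph{boolean-width} $\boolw(G)$ is the smallest width of a branch decomposition. By adding the vertices of $A$ one at a time, we can test whether $\abs{U(A)}\le M$ in time polynomial in $M$ and $n$.

A \emph{rooted decomposition} of a nonempty set $X\subseteq V$ is a rooted binary tree whose leaves are the vertices of $X$. The set of leaves below a node is a \emph{cluster}, and we identify nodes with their clusters. The width is the largest value of $\beta$, computed in $G$, on a cluster. Rooted decompositions of $V$ and branch decompositions turn into each other, with the same width, by suppressing the root or subdividing an edge.

Throughout, $k\ge1$ is a number such that $K=2^k$ is an integer. The boolean-width of a graph with at least one edge is such a number.

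\subsection{Neighbourhoods and Twins}

Two vertices outside a set $X$ are \emph{twins over $X$} if they have the same neighbours in $X$. Every vertex outside $X$ is a twin of itself. An \emph{induced matching across} a cut is an induced matching in the bipartite graph formed by the edges between the two sides.

\begin{lemma}\label{lem:basic}
Let $A,B\subseteq V$.
\begin{enumerate}
\item[(a)] Both $\beta(A\cap B)$ and $\beta(A\setminus B)$ are at most $\beta(A)+\beta(B)$.
\item[(b)] Each of $A$ and $\compl A$ has at most $2^{\beta(A)}$ classes of twins over the other.
\item[(c)] Let $H$ be a graph and $A'\subseteq V(H)$. Suppose that $\varphi:A\to A'$ and $\psi:\compl A\to V(H)\setminus A'$ are maps such that $uv\in E(G)$ if and only if $\varphi(u)\psi(v)\in E(H)$, for all $u\in A$ and $v\in\compl A$. Then $\beta(A)\le\beta_H(A')$.
\item[(d)] If there is an induced matching of size $m$ across $(A,\compl A)$, then $\beta(A)\ge m$.
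\end{enumerate}
\end{lemma}
\begin{proof}
For $S\subseteq A\cap B$, the set $N(S)\setminus(A\cap B)$ is the union of $N(S)\setminus A$ and $N(S)\setminus B$. With symmetry this gives (a). For (b), let $S$ range over single vertices and use symmetry. In (c), $N(S)\setminus A$ is the preimage under $\psi$ of $N_H(\varphi(S))\setminus A'$. For (d), let $S$ range over the sets of ends of the matching in $A$.
\end{proof}

\subsection{\texorpdfstring{\arkw}{Q-rank-width}}

The \emph{\ark} of $A$ is the rank over $\mathbb Q$ of the $A\times\compl A$ submatrix of the adjacency matrix. Using it in place of $\beta$ defines the \emph{\arkw} of a decomposition and of a graph. We need two facts.

\begin{theorem}[Oum and Seymour~\cite{OS06}; see {\cite[Theorem 3.1]{OSV14}}]\label{thm:os}
Given $G$ and an integer $r$, in time $2^{\bigoh{r}}\poly$ one can find a branch decomposition of \arkw{} at most $3r+1$ or conclude that the \arkw{} of $G$ exceeds $r$.
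\end{theorem}

\begin{theorem}[Oum, S\ae{}ther and Vatshelle {\cite[Theorem 4.2]{OSV14}}, case $d=1$]\label{thm:osv}
If $A$ has \ark{} $\rho$, then $\abs{U(A)}\le(\rho+1)^\rho$.
\end{theorem}

Their argument is short. An inclusion-minimal set $S$ with a given neighbourhood in $\compl A$ has linearly independent rows, so $\abs S\le\rho$. The sum of these rows determines the neighbourhood, and the sum is determined by $\rho$ of its entries, each between $0$ and $\rho$.

By Lemma~\ref{lem:basic}(b), a graph of boolean-width at most $k$ has \arkw{} at most $K$. The two theorems therefore give the bound $\bigoh{k2^k}$ of Table~\ref{tab:results}.

\section{Slices of a Decomposition}\label{sec:slices}

In this section $\boolw(G)\le k$, and we fix a rooted decomposition $\mathcal D$ of $V$ of width at most $k$. It is used only in proofs; the algorithms do not know it.

A \emph{slice} is a nonempty set $Y\setminus Y'$, where $Y$ is a cluster of $\mathcal D$ and $Y'$ is either empty or a cluster contained in $Y$. By Lemma~\ref{lem:basic}(a), every slice $C$ has $\beta(C)\le2k$.

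\begin{lemma}\label{lem:slices}
For every nonempty $M\subseteq V$, there is a partition of $V$ into fewer than $3\abs M$ slices in which each vertex of $M$ forms a slice by itself. These slices are the leaves of a rooted binary tree such that the union of the leaves below any inner node is a cluster of $\mathcal D$.
\end{lemma}
\begin{proof}
Mark the clusters $\{v\}$ with $v\in M$, and the clusters whose two children both meet $M$. This marks $2\abs M-1$ clusters. For a marked $Y$, let $Y^+$ be the largest cluster with $Y^+\cap M=Y\cap M$. Then $V$ is of the form $Y^+$, and so is each child of a marked cluster.

Start from $V$. Split each $Y^+\ne Y$ into $Y$ and $Y^+\setminus Y$, and split each marked cluster with more than one vertex into its children. The sets that remain are the singletons of $M$ and at most $2\abs M-1$ slices $Y^+\setminus Y$. Every set that was split is a cluster.
\end{proof}

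A nonempty set $X$ is \emph{tame in} a slice $C$ if $X\subseteq C$ and every vertex outside $X$ has a twin over $X$ that lies outside $C$. It is \emph{tame} if it is tame in some slice. For instance, $V$ is tame.

\begin{lemma}\label{lem:tame}
Every tame set $X$ has $\beta(X)\le2k$. If $\abs X\ge2$, then $X$ is the disjoint union of two tame sets.
\end{lemma}
\begin{proof}
Let $C$ be a smallest slice in which $X$ is tame. Apply Lemma~\ref{lem:basic}(c) with $H=G$ and $A'=C$, where $\varphi$ is the inclusion and $\psi$ sends each vertex to a twin outside $C$. This gives $\beta(X)\le\beta(C)\le2k$.

Now let $\abs X\ge2$. We first split $C$ into two slices $C_1$ and $C_2$. If $C$ is a cluster, take its children. Otherwise $C=Y\setminus Y'$, where $Y$ has children $Y_1\supsetneq Y'$ and $Y_2$, and we take $Y_1\setminus Y'$ and $Y_2$.

If $X\cap C_i$ is nonempty, then it is tame in $C_i$. Indeed, a vertex outside $C_i$ is its own twin, and a vertex of $C_i\setminus X$ has a twin over $X$ outside $C$. By the minimality of $C$, neither $C_i$ contains $X$, so both sets $X\cap C_i$ are nonempty.
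\end{proof}

\section{Approximating Boolean-width via \texorpdfstring{\arkw}{Q-rank-width}}\label{sec:three}

A greedy algorithm must be able to continue from any set it has produced, even one unrelated to an optimal decomposition. The next lemma guarantees this. The complement of the set is represented by a few vertices, and every slice that avoids them cuts out a tame piece.

\begin{lemma}\label{lem:split}
Let $\boolw(G)\le k$, let $\beta(X)\le2k$, and let $a,b$ be distinct vertices of $X$. Then $X$ has a partition into at most $3(K^2+2)$ pieces, with $a$ and $b$ in different pieces, such that
\begin{enumerate}
\item[(i)] every piece $P$ has $\beta(P)\le2k$, and
\item[(ii)] the pieces are the leaves of a rooted binary tree in which the union $Z$ of the leaves below any node has $\beta(Z)\le3k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\subseteq\compl X$ contain one vertex from each class of twins over $X$, so that $\abs T\le K^2$. Apply Lemma~\ref{lem:slices} to $M=T\cup\{a,b\}$. The pieces are the nonempty intersections of $X$ with the resulting slices.

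The pieces $\{a\}$ and $\{b\}$ have $\beta\le1$. Any other piece is $X\cap C$ for a slice $C$ disjoint from $T$. Every vertex of $C\setminus X$ has a twin over $X$ in $T$, so $X\cap C$ is tame in $C$. Lemma~\ref{lem:tame} gives (i).

For (ii), take the tree of Lemma~\ref{lem:slices}, discard the leaves disjoint from $X$, and suppress nodes with one child. The union below an inner node is $X\cap Y$ for a cluster $Y$ of $\mathcal D$, and $\beta(X\cap Y)\le2k+k$.
\end{proof}

To find such a partition we phrase it as a vertex partitioning problem. A \emph{pattern} is a graph $H$ whose vertex set is divided into \emph{groups}. Suppose that each vertex of $G$ has a list of permitted vertices of $H$. A \emph{realization} is a map $\pi:V\to V(H)$ that respects the lists and satisfies
\[
uv\in E(G)\iff\pi(u)\pi(v)\in E(H)
\]
whenever $\pi(u)$ and $\pi(v)$ are in different groups.

\begin{lemma}\label{lem:dp}
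Given a branch decomposition of $G$ of \arkw{} at most $\rho\ge1$, a pattern with $q$ vertices, and lists, we can find a realization or decide that none exists in time $(\rho+2)^{\bigoh{q\rho}}\poly$.
\end{lemma}
\begin{proof}
Root the decomposition. For a cluster $Z$, a \emph{partial realization} is a realization $\pi$ of the pattern in $G[Z]$. Its \emph{signature} records two sets for each $i\in V(H)$: the vertices of $\compl Z$ with a neighbour in $\pi^{-1}(i)$, and the vertices of $\compl Z$ with a non-neighbour in $\pi^{-1}(i)$.

The first set belongs to $U(Z)$. The second belongs to the corresponding family in the complement of $G$, where $Z$ has \ark{} at most $\rho+1$. By Theorem~\ref{thm:osv} there are at most $(\rho+2)^{2q(\rho+1)}$ signatures.

Working upwards, we store one partial realization for each signature that occurs. At a cluster with children $Z_1,Z_2$, we try the unions of all stored pairs. To see that nothing is lost, let $\pi_1\cup\pi_2$ be a partial realization of $Z_1\cup Z_2$. Whether a value for a vertex outside $Z_1$ is consistent with $\pi_1$ depends only on the signature of $\pi_1$. So we may replace $\pi_1$ by the stored map with the same signature, and then do the same for $\pi_2$. The signature of the union does not change.
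\end{proof}

\begin{theorem}\label{thm:three}
Given $G$ and $k$, in time $2^{2^{\bigoh{k}}}\poly$ we can find a branch decomposition of width at most $3k$ or conclude that $\boolw(G)>k$.
\end{theorem}
\begin{proof}
Run Theorem~\ref{thm:os} with $r=K$. If it fails, then $\boolw(G)>k$. Otherwise we have a decomposition of \arkw{} at most $\rho=3K+1$.

We now explain how to split a set $X$ with $\beta(X)\le2k$ and $\abs X\ge2$. Pick distinct $a,b\in X$. A \emph{candidate} consists of a pattern $H$ and a rooted binary tree, subject to the following conditions.
\begin{itemize}
\item The groups are $H_0,H_1,\dots,H_m$, where $2\le m\le3(K^2+2)$, and each has at most $K^2$ vertices.
\item The leaves of the tree are $H_1,\dots,H_m$. The value of $\beta_H$ is at most $2k$ on each leaf, and at most $3k$ on the union of the leaves below each node.
\end{itemize}
The list of a vertex is $H_0$ if it lies in $\compl X$, it is $H_1$ for $a$ and $H_2$ for $b$, and it is $H_1\cup\dots\cup H_m$ otherwise. We apply Lemma~\ref{lem:dp} to every candidate.

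Suppose that some candidate has a realization $\pi$. By Lemma~\ref{lem:basic}(c) with $\varphi$ and $\psi$ the restrictions of $\pi$, the nonempty sets $\pi^{-1}(H_i)$ with $i\ge1$ form a partition of $X$ satisfying (i) and (ii) of Lemma~\ref{lem:split}. It has at least two pieces.

Conversely, if $\boolw(G)\le k$, then some candidate has a realization. Take the pieces $P_1,\dots,P_m$ and the tree of Lemma~\ref{lem:split}, with $a\in P_1$ and $b\in P_2$, and put $P_0=\compl X$. Let $H_i\subseteq P_i$ contain one vertex from each class of twins over $\compl{P_i}$, and let $H$ be the subgraph of $G$ induced by all these vertices. This is a candidate by Lemma~\ref{lem:basic}(b) and (c). Sending each vertex to the representative of its class is a realization.

Starting with $X=V$, we split recursively until all pieces are single vertices. If a split fails, then $\boolw(G)>k$. Otherwise the trees combine into a rooted decomposition of $V$ of width at most $3k$. There are fewer than $n$ splits. A pattern has $q=\bigoh{K^4}$ vertices, so the candidates can be listed in time $2^{\bigoh{K^8}}$, and each is handled in time $2^{\bigoh{K^5\log K}}\poly$.
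\end{proof}

\section{A Factor of Two in Polynomial Time}\label{sec:two}

By Lemma~\ref{lem:tame}, there is a decomposition of width at most $2k$ whose clusters are all tame. There may be exponentially many tame sets, however. We show that each of them can be assembled from tame members of a family of polynomial size. For this we represent both sides of a cut.

Fix a linear order on $V$, and let $S,T\subseteq V$ be disjoint and nonempty. For a vertex $v$, let $s(v)$ be the first vertex of $S$ that has the same neighbours in $T$ as $v$, and let $t(v)$ be the first vertex of $T$ that has the same neighbours in $S$ as $v$. Either may be undefined. The digraph $\vec G_{S,T}$ on $V$ has an arc $u\to v$, for $u\ne v$, unless $s(u)$ and $t(v)$ are both defined and
\[
uv\in E(G)\iff s(u)t(v)\in E(G).
\]
A set $X$ is \emph{closed} if $S\subseteq X\subseteq\compl T$ and no arc leaves $X$.

\begin{lemma}\label{lem:closed}
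Let $S\subseteq X\subseteq\compl T$. Then $X$ is closed if and only if every vertex of $X$ has a twin over $\compl X$ in $S$ and every vertex of $\compl X$ has a twin over $X$ in $T$. All closed sets have the same value of $\beta$.
\end{lemma}
\begin{proof}
Let $X$ be closed, $u\in X$ and $v\in\compl X$. Then the pairs $uv$ and $s(u)t(v)$ are both edges or both non-edges. By the definitions of $s$ and $t$, the pairs $s(u)v$ and $u\,t(v)$ agree with $s(u)t(v)$ as well. So $s(u)$ and $t(v)$ are the required twins.

Conversely, suppose that the twins exist. Then two vertices of $X$ with the same neighbours in $T$ are twins over $\compl X$. Hence $s(u)$ is defined and is a twin of $u$ over $\compl X$, for each $u\in X$. Likewise $t(v)$ is a twin of $v$ over $X$, for each $v\in\compl X$. So there is no arc $u\to v$.

The last statement follows from Lemma~\ref{lem:basic}(c) with $\varphi=s$ and $\psi=t$, applied to two closed sets in both directions.
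\end{proof}

A \emph{frame} is a triple $(S,T,Q)$ of vertex sets, with $S,T$ as above, $\abs S,\abs T\le K^2$ and $\abs Q\le6K^6$, such that no vertex of $T$ is reachable from $S\cup Q$ in $\vec G_{S,T}$. Its \emph{core} is the closed set of all vertices reachable from $S\cup Q$. Its \emph{blocks} are the strongly connected components of $\vec G_{S,T}$. Every closed set is a union of blocks.

\begin{lemma}\label{lem:frame}
Let $\boolw(G)\le k$ and let $X\ne V$ be tame. There is a frame for which $X$ is closed and contains the core $X_0$, and such that $X_0$ and all blocks contained in $X\setminus X_0$ are tame.
\end{lemma}
\begin{proof}
Let $S\subseteq X$ and $T\subseteq\compl X$ consist of one vertex from each class of twins over the other side. Since $\beta(X)\le2k$, both have size at most $K^2$. By Lemma~\ref{lem:closed}, $X$ is closed. Apply Lemma~\ref{lem:slices} to $M=S\cup T$ to get fewer than $6K^2$ slices. Call a block contained in $X$ \emph{spread} if it meets at least two of them.

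A spread block $B$ contains an arc $u\to v$ with $u\in C$ and $v\notin C$, for one of these slices $C$. Record $C$, the class of $u$ among the twins over $\compl C$, and $s(u)$. There are fewer than $6K^2\cdot K^2\cdot K^2$ possible records. Suppose that a spread block $B'$, with arc $u'\to v'$, has the same record. Then $s(u)=s(u')$, and $u$ and $u'$ have the same adjacency to $v$ and to $v'$. Hence $u\to v'$ and $u'\to v$ are arcs too, and $B=B'$. So there are at most $6K^6$ spread blocks. Let $Q$ contain one vertex from each. Then $(S,T,Q)$ is a frame, and its core $X_0$ is contained in $X$.

Let $X$ be tame in the slice $C_X$. By Lemma~\ref{lem:closed}, every vertex outside $X_0$ has a twin over $X_0$ in $T$. That twin lies outside $X$, so it has in turn a twin over $X$ outside $C_X$. Thus $X_0$ is tame in $C_X$.

Finally let $B\subseteq X\setminus X_0$ be a block. It is not spread and it avoids $S\cup T$, so it lies in a slice $C$ disjoint from $S\cup T$. Let $B^+$ be the set of vertices reachable from $X_0\cup B$, and let $B^-=B^+\setminus B$. Both sets are closed. By Lemma~\ref{lem:closed}, each vertex outside $B^+$ has a twin over $B$ in $T$, and each vertex of $B^-$ has a twin over $B$ in $S$. Thus $B$ is tame in $C$.
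\end{proof}

\begin{theorem}\label{thm:two}
Given $G$ and $k$, in time $n^{2^{\bigoh{k}}}$ we can find a branch decomposition of width at most $2k$ or conclude that $\boolw(G)>k$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ consist of $V$ and the cores and blocks of all frames. There are $n^{\bigoh{K^6}}$ frames, so $\mathcal F$ has that size. A member of $\mathcal F$ is \emph{solved} once we have stored a rooted decomposition of it of width at most $2k$. Initially the members with one vertex are solved.

A frame \emph{builds} a set $X$ if $X$ is closed and contains the core $X_0$, and $X_0$ and all blocks in $X\setminus X_0$ are solved. In this case we can construct a rooted decomposition of $X$ of width at most $2k$. Start with $X_0$ and attach the blocks one at a time, in an order that keeps the current set closed. By Lemma~\ref{lem:closed}, each new cluster has the same value of $\beta$ as $X_0$.

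We apply the following rule for as long as possible. If $Z\in\mathcal F$ is unsolved, $\beta(Z)\le2k$, and $Z$ is the disjoint union of sets $X_1$ and $X_2$ that are each built by a frame, then we join their decompositions and declare $Z$ solved.

To test the rule, we try all pairs of frames whose cores are solved and contained in $Z$. For a given pair, the choice of $X_1$ and $X_2=Z\setminus X_1$ is an instance of \textsc{2-Sat}, with one variable per vertex of $Z$. Indeed, for $i=1,2$, the conditions from the $i$th frame $(S_i,T_i,Q_i)$ are these:
\begin{itemize}
\item the vertices of the core are in $X_i$;
\item the vertices of $T_i$, and those of unsolved blocks outside the core, are not in $X_i$;
\item for each arc $u\to v$, if $u\in X_i$ then $v\in X_i$.
\end{itemize}
So the whole process takes time $n^{\bigoh{K^6}}$. If $V$ is solved at the end, we output its decomposition.

Suppose that $\boolw(G)\le k$. We show by induction on $\abs Z$ that every tame $Z\in\mathcal F$ is solved at the end. Let $\abs Z\ge2$. By Lemma~\ref{lem:tame}, $\beta(Z)\le2k$ and $Z$ is the disjoint union of tame sets $X_1,X_2$. The cores and blocks that Lemma~\ref{lem:frame} provides for $X_1$ and $X_2$ are tame members of $\mathcal F$ smaller than $Z$, so they are solved. Hence the rule applies to $Z$ unless $Z$ is already solved. In particular, $V$ is solved.
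\end{proof}

\section{Hardness of Improving the Factor Two}\label{sec:hard}

We reduce from \textsc{Bin Packing}: can items of positive integer sizes $a_1,\dots,a_p$ be distributed over $\mu\le p$ bins of capacity $B$? This is \cclass{NP}-complete even when all numbers are written in unary~\cite{GJ79}.

Fix an integer $h\ge22$. Our graph consists of long strips of height $h$ that run in parallel between two common ends. There is one strip for each item, and one that serves as a clock. Cutting a strip costs about $h$, so a decomposition of width below $2h$ must sweep all strips from one end to the other. Edges between the strips decide which places can be cut at the same time.

\subsection{The Construction}

A \emph{strip} of length $\ell$ has vertices $(r,c)$ for $0\le r\le h$ and $1\le c\le\ell$. For each $r\ge1$, the vertices $(r,1),\dots,(r,\ell)$ form a path in this order, called a \emph{row}. The vertices $(0,c),\dots,(h,c)$ form \emph{column} $c$. The vertex $(0,c)$ is the \emph{head} of the column and is adjacent to its other $h$ vertices. There are no other edges.

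Put $\lambda=100h$, $F=5p+10$ and $\Lambda=FB+10$. Note that $F$ and $\Lambda$ are multiples of $5$. For $i\ge0$, \emph{segment} $i$ of a strip consists of the columns $c$ with $i<c/\lambda\le i+1$. The graph $G$ contains the following disjoint strips.
\begin{itemize}
\item Two strips $L$ and $R$, with one segment each.
\item The \emph{clock} $W_0$, with segments $0,\dots,\mu\Lambda$. Segment $i$ is a \emph{wall} if $\Lambda$ divides $i$, and otherwise it has \emph{phase} $i\bmod5$.
\item For $1\le j\le p$, the \emph{job} $W_j$, with segments $0,\dots,Fa_j+1$. The first and last segments are \emph{ports}, and every other segment $i$ has \emph{phase} $i\bmod5$.
\end{itemize}
For $0\le j\le p$, we join each row of $W_j$ at its start to the end of the same row of $L$, and at its end to the start of the same row of $R$. Thus $L$, $W_j$ and $R$ together form a strip $\widehat W_j$. All edges so far are \emph{strip edges}.

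A segment of a job that has a phase \emph{clashes} with
\begin{enumerate}
\item[(C1)] every segment of another job that has a phase,
\item[(C2)] every wall, and
\item[(C3)] every segment of the clock whose phase differs from its own by $2$ or $3$ modulo $5$.
\end{enumerate}
No other pairs clash; in particular, ports clash with nothing. Whenever two segments lie in different strips among $W_0,\dots,W_p$ and do not clash, we add all edges between them. These are the \emph{cross edges}. Each $\widehat W_j$ is an induced subgraph of $G$, and $G$ can be constructed in polynomial time.

\subsection{From a Packing to a Decomposition}

\begin{lemma}\label{lem:yes}
If the items can be packed, then $\boolw(G)\le h+21$.
\end{lemma}
\begin{proof}
Number the bins from $0$. We give the jobs in bin $i$ consecutive offsets: the first gets $i\Lambda+5$, and the job after $W_j$ gets $o_j+Fa_j$, where $o_j$ is the offset of $W_j$. Each $o_j$ is a multiple of $5$, and none of the clock segments $o_j,\dots,o_j+Fa_j+1$ is a wall.

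We order $V$ column by column, each column starting with its head. First comes $L$, then the clock with the jobs inserted, and then $R$. When segment $o_j$ of the clock is complete and the preceding job is finished, we list the first port of $W_j$. We then alternate between the columns of segments $1,\dots,Fa_j$ of $W_j$ and the columns of segments $o_j+1,\dots,o_j+Fa_j$ of the clock. After that we list the last port of $W_j$.

The order defines a branch decomposition, a caterpillar, whose cuts are given by single vertices and by prefixes. It suffices to bound $\abs{U(A)}$ for a prefix $A$. If $A\subseteq L$ or $\compl A\subseteq R$, then one side has at most $h+1$ vertices with a neighbour on the other side, and $\beta(A)\le h+1$. So assume that $L\subsetneq A$ and $R\subsetneq\compl A$.

Call $W_j$ \emph{open} if it meets both $A$ and $\compl A$. The clock is open, and so is at most one job. The \emph{front} of an open $W_j$ is the set of its vertices that are ends of strip edges crossing the cut. The front lies in the last column of $W_j$ that meets $A$ and the columns next to it. If a job is open, then its front is completely joined to the front of the clock. Indeed, the latter meets no wall, and a vertex of the former is either in a port or has a phase within $1$ of all phases in the latter.

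For $S\subseteq A$, let $\Gamma(S)$ and $\Sigma(S)$ be the sets of vertices of $\compl A$ joined to $S$ by a cross edge and by a strip edge, respectively. The cross edges from a vertex of $A$ to $\compl A$ depend only on two things. One is whether it lies in the clock, the open job or a finished job. The other is the type of its segment, for which there are six possibilities in each case. So $\Gamma(S)$ takes at most $2^{18}$ values. We count the sets $\Gamma(S)\cup\Sigma(S)$ in three cases.

If $S$ meets a port of a finished job, then $\Gamma(S)=\compl A\setminus R$. The rest of the neighbourhood consists of first vertices of rows of $R$. This gives at most $2^h$ sets. In the other cases, the finished jobs contribute nothing to $\Sigma(S)$.

If $S$ also meets no front, then $\Sigma(S)$ is determined by which last vertices of rows of $L$ belong to $S$. This gives at most $2^{18}\cdot2^h$ sets.

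Otherwise, let $W_j$ be an open strip whose front meets $S$, choosing the job if there are two. Then $\Gamma(S)$ contains the first columns of all jobs not yet started. It also contains the part in $\compl A$ of the other front, if there is one. Moreover, no strip edge joins $S$ to $R$ from the other open strip: either $S$ misses its front, or it is the clock and has not reached its last wall. Hence every vertex of $\Sigma(S)\setminus\Gamma(S)$ is joined to $S$ by an edge of $\widehat W_j$. At most $h+1$ vertices of $A$ are ends of edges of $\widehat W_j$ that cross the cut. This gives at most $2\cdot2^{18}\cdot2^{h+1}$ sets.

In total, $\abs{U(A)}\le2^h(1+2^{18}+2^{20})<2^{h+21}$.
\end{proof}

\subsection{From a Decomposition to a Packing}

In this subsection we fix a branch decomposition of $G$ of width less than $2h$. By Lemma~\ref{lem:basic}(d), none of its cuts has an induced matching of size $2h$ across it. A column is \emph{mixed} for a cut if it meets both sides.

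\begin{lemma}\label{lem:strip}
The following hold for every cut of the decomposition and every $\widehat W_j$.
\begin{enumerate}
\item[(a)] Fewer than $4h$ columns are mixed.
\item[(b)] If columns $c<c'$ are contained in opposite sides, then columns $c,\dots,c'$ contain an induced matching of size $h$ across the cut.
\item[(c)] There are no columns $c_1<c_2<c_3<c_4$ with $c_1,c_4$ contained in one side and $c_2,c_3$ contained in the other.
\end{enumerate}
\end{lemma}
\begin{proof}
A mixed column contains a crossing edge. Among $4h$ mixed columns, $2h$ have the same parity, and one crossing edge from each would form an induced matching. This proves (a). For (b), take one crossing edge from each row.

For (c), suppose that $c_1,c_4$ lie in $A$. In each row, take an edge going from $A$ to $\compl A$ between $c_1$ and $c_2$, and an edge going from $\compl A$ to $A$ between $c_3$ and $c_4$. The end in $A$ of either edge is at distance at least two along the row from the end in $\compl A$ of the other. So these $2h$ edges form an induced matching across the cut.
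\end{proof}

We now extract a sweep from the tree. Choose an inner node $z_L$ such that each of its three branches contains at most half of the heads of $L$. Choose $z_R$ in the same way for $R$. By Lemma~\ref{lem:strip}(a) and $\lambda/2>4h$, we have the following.
\begin{itemize}
\item[$(*)$] If one side of a cut of the decomposition is contained in a branch at $z_L$, then the other side contains a column of $L$. The same holds for $z_R$ and $R$.
\end{itemize}
Let $D_1,\dots,D_m$ be the leaf sets of the subtrees that hang from the path between $z_L$ and $z_R$, in order from $z_L$ to $z_R$. There are two at each end, or three in all if $z_L=z_R$. For $0\le\tau\le m$ put $A_\tau=D_1\cup\dots\cup D_\tau$. Each $D_\tau$, and each $A_\tau$ with $0<\tau<m$, is a side of a cut of the decomposition.

Let $\ell_j$ be the length of $W_j$, and let $x_j(\tau)$ be the number of heads of $W_j$ in $A_\tau$. The \emph{window} of $W_j$ at time $\tau$ consists of its columns $c$ with $x_j(\tau)-10h<c\le x_j(\tau)+10h$.

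\begin{lemma}\label{lem:window}
Let $0\le j\le p$. Then $0\le x_j(\tau)-x_j(\tau-1)\le5h$ for $1\le\tau\le m$. For $2\le\tau\le m-2$, there is an induced matching of size $h$ across $(A_\tau,\compl{A_\tau})$ inside the union of $L$, $R$ and the window of $W_j$. If also $10h\le x_j(\tau)\le\ell_j-10h$, then there is one inside the window.
\end{lemma}
\begin{proof}
Each $D_\tau$ lies in a branch at $z_L$ and in a branch at $z_R$. By $(*)$, its complement contains a column of $L$ and a column of $R$. By Lemma~\ref{lem:strip}(c), $D_\tau$ contains at most one column of $W_j$. By Lemma~\ref{lem:strip}(a), it therefore contains at most $4h+1\le5h$ heads of $W_j$.

Let $2\le\tau\le m-2$, and write $A=A_\tau$ and $x=x_j(\tau)$. By $(*)$, $A$ contains a column of $L$ and $\compl A$ contains a column of $R$.

Suppose that $x\le\ell_j-10h$. Some column $c$ of $W_j$ with $x+5h<c\le x+10h$ is not mixed. If it were contained in $A$, then by Lemma~\ref{lem:strip}(c) at most one earlier column of $W_j$ would be contained in $\compl A$. Then $x\ge c-1-4h>x$, which is absurd. So $c$ is contained in $\compl A$. If $x>\ell_j-10h$, we use the column of $R$ in place of $c$.

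Suppose that $x\ge10h$. Some column $c'$ with $x-10h<c'\le x-5h$ is not mixed. If it were contained in $\compl A$, then at most one later column of $W_j$ would be contained in $A$, and $x\le c'+4h<x$. So $c'$ is contained in $A$. If $x<10h$, we use the column of $L$ in place of $c'$.

Now apply Lemma~\ref{lem:strip}(b) to the two chosen columns.
\end{proof}

\begin{lemma}\label{lem:no}
If $\boolw(G)<2h$, then the items can be packed.
\end{lemma}
\begin{proof}
Put $y_j(\tau)=x_j(\tau)/\lambda$. By Lemma~\ref{lem:window}, $y_j$ grows from $0$ to the number of segments of $W_j$ in steps of at most $0.05$. Every column $c$ of the window has $y_j-0.1<c/\lambda\le y_j+0.1$.

Say that a job $W_j$ is \emph{running} at time $\tau$ if $1.1\le y_j(\tau)\le Fa_j+0.9$. These times form an interval $I_j\subseteq\{2,\dots,m-2\}$, and from the first to the last of them $y_j$ grows by more than $Fa_j-0.3$. The window of a running job avoids its ports. Hence it has no neighbour in $L\cup R$, and it contains an induced matching of size $h$ across the cut. Consequently:
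\begin{itemize}
\item[$(**)$] While $W_j$ is running, there is an edge between its window and the window of $W_i$, for every $i\ne j$.
\end{itemize}
Otherwise the two matchings from Lemma~\ref{lem:window} would form an induced matching of size $2h$.

By $(**)$ and (C1), the intervals $I_j$ are pairwise disjoint.

By $(**)$ and (C2), the window of the clock is not contained in a wall while a job is running. So at each time in $I_j$,
\[
i\Lambda+0.9<y_0<(i+1)\Lambda+0.1\qquad\text{for some }0\le i<\mu .
\]
These ranges are separated by gaps of length $0.8$, so $i$ is the same throughout $I_j$. We put item $j$ in bin $i$.

Next, $y_j-y_0$ is never congruent modulo $5$ to a number in $[2.2,2.8]$ while $W_j$ is running. Suppose it were. For columns $c$ and $c'$ in the windows of $W_j$ and $W_0$, the number $(c-c')/\lambda$ would be congruent to a number in $[2,3]$. The difference of their segment numbers is an integer at distance less than $1$ from $(c-c')/\lambda$, so it would be $2$ or $3$ modulo $5$. By (C2) and (C3), this contradicts $(**)$.

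The quantity $y_j-y_0$ changes by at most $0.05$ per step. It therefore stays in an interval of length $4.4$ throughout $I_j$. Thus $y_0$ grows by more than $Fa_j-5$ from the first to the last time of $I_j$.

Let $J$ be the set of items in one bin. The intervals $I_j$ with $j\in J$ are disjoint, and on all of them the nondecreasing function $y_0$ stays in one range of length less than $\Lambda$. Hence
\[
F\sum_{j\in J}a_j<\Lambda+5p=FB+F,
\]
and so $\sum_{j\in J}a_j\le B$.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed integer $k\ge43$, it is \cclass{NP}-hard to distinguish graphs of boolean-width at most $k$ from graphs of boolean-width at least $2k-42$.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:yes} and~\ref{lem:no} with $h=k-21$.
\end{proof}

\begin{corollary}
For every fixed integer $k\ge43$, deciding whether $\boolw(G)\le k$ is \cclass{NP}-complete. Parameterized by its value, boolean-width has a $3$-approximation in \cclass{FPT} time and a $2$-approximation in \cclass{XP} time. Unless $\cclass{P}=\cclass{NP}$, it has no $(2-\varepsilon)$-approximation in \cclass{XP} time for any $\varepsilon>0$.
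\end{corollary}
\begin{proof}
For fixed $k$, a decomposition of width at most $k$ can be verified in polynomial time, and $2k-42>k$. This gives the first statement. For the second, graphs without edges are trivial, and on other graphs we run Theorem~\ref{thm:three} or~\ref{thm:two} with $K=2,3,\dots$ until it succeeds. For the third, fix an integer $k\ge43$ with $(2-\varepsilon)k<2k-42$. An approximation algorithm, stopped after its time bound for width $k$, would decide the problem of Theorem~\ref{thm:hard} in polynomial time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For fixed $k$, the complexity of decomposing a graph of boolean-width $k$ is now determined up to an additive constant in the width: $2k$ can be reached in polynomial time, and getting below $2k-42$ is \cclass{NP}-hard. The decomposition in Lemma~\ref{lem:yes} is a caterpillar, so the lower bound holds for linear boolean-width as well. For \cclass{FPT} algorithms we have not closed the gap between the ratios $2$ and $3$.

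\begin{open}
Can a decomposition of width $2k+\bigoh{1}$ of a graph of boolean-width $k$ be found in \cclass{FPT} time?
\end{open}

Finding the decomposition with Theorem~\ref{thm:three} takes time doubly exponential in $k$, while using it for \textsc{Dominating Set} takes singly exponential time. A faster approximation would be of interest even with a worse ratio.

\begin{open}
Can a decomposition of width $k^{\bigoh{1}}$ of a graph of boolean-width $k$ be found in time $2^{k^{\bigoh{1}}}\poly$?
\end{open}

\begin{thebibliography}{99}

\bibitem{BV13}
R.~Belmonte and M.~Vatshelle.
\newblock Graph classes with structured neighborhoods and algorithmic applications.
\newblock {\em Theoret. Comput. Sci.}, 511:54--65, 2013.

\bibitem{BBD25}
B.~Bergougnoux, \'E.~Bonnet, and J.~Duron.
\newblock Mim-width is para{NP}-complete.
\newblock In {\em Proceedings of ICALP}, 2025.

\bibitem{Bod96}
H.~L. Bodlaender.
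\newblock A linear-time algorithm for finding tree-decompositions of small treewidth.
\newblock {\em SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem{BPPSS25}
M.~Boja\'nczyk, M.~Pilipczuk, W.~Przybyszewski, M.~Soko\l{}owski, and G.~Stamoulis.
\newblock Low rank {MSO}.
\newblock arXiv:2502.08476, 2025.

\bibitem{BTV11}
B.-M. Bui-Xuan, J.~A. Telle, and M.~Vatshelle.
\newblock Boolean-width of graphs.
\newblock {\em Theoret. Comput. Sci.}, 412(39):5187--5204, 2011.

\bibitem{CK07}
B.~Courcelle and M.~M. Kant\'e.
\newblock Graph operations characterizing rank-width and balanced graph expressions.
\newblock In {\em Proceedings of WG}, volume 4769 of {\em LNCS}. Springer, 2007.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\newblock {\em Computers and Intractability: A Guide to the Theory of NP-Completeness}.
\newblock W.~H. Freeman, 1979.

\bibitem{HO08}
P.~Hlin\v{e}n\'y and S.~Oum.
\newblock Finding branch-decompositions and rank-decompositions.
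\newblock {\em SIAM J. Comput.}, 38(3):1012--1032, 2008.

\bibitem{KS24}
T.~Korhonen and M.~Soko\l{}owski.
\newblock Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth.
\newblock In {\em Proceedings of STOC}, 2024. arXiv:2402.12364.

\bibitem{OSV14}
S.~Oum, S.~H. S\ae{}ther, and M.~Vatshelle.
\newblock Faster algorithms for vertex partitioning problems parameterized by clique-width.
\newblock {\em Theoret. Comput. Sci.}, 535:16--24, 2014. arXiv:1311.0224.

\bibitem{OS06}
S.~Oum and P.~Seymour.
\newblock Approximating clique-width and branch-width.
\newblock {\em J. Combin. Theory Ser. B}, 96(4):514--528, 2006.

\bibitem{SV16}
S.~H. S\ae{}ther and M.~Vatshelle.
\newblock Hardness of computing width parameters based on branch decompositions over the vertex set.
\newblock {\em Theoret. Comput. Sci.}, 615:120--125, 2016.

\bibitem{Vat12}
M.~Vatshelle.
\newblock {\em New width parameters of graphs}.
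\newblock PhD thesis, University of Bergen, 2012.

\bibitem{Yam18}
K.~Yamazaki.
\newblock Inapproximability of rank, clique, {B}oolean, and maximum induced matching-widths under small set expansion hypothesis.
\newblock {\em Algorithms}, 11(11):173, 2018.

\end{thebibliography}
\end{document}
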